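# Exact corrections to the entanglement entropy of horizons in superposed states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical fits have suggested that a scalar field in a superposition of ground and excited states has an entanglement entropy which departs from the area law by a fractional power of the area. We determine this correction analytically, for the same states and the same radial lattice, without a Gaussian approximation. Let $Q$ be the number of normal modes that carry the excitation in each partial wave, and $n$ the horizon radius in lattice units. At fixed $Q$ the correction vanishes faster than every power of the area. It sets in at the sharp threshold $Q=(\sqrt3/2\pi)\ln n$, and for $\ln n\ll Q\ll n$ it equals $\pi^2 I\,Q^2/\ln^2(n/Q)$ to leading order, with $I$ an explicit function of the mixing amplitude. For $Q\propto n$ it changes the coefficient of the area law by an explicit integral. The logarithm comes from an Efimov tower at the top of the lattice spectrum. None of these laws depends on the mass of the field.

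## I. Introduction

A black hole carries an entropy proportional to its horizon area $\mathcal A$ [1]. One candidate for its origin is the entanglement of quantum fields across the horizon. Bombelli *et al.* [2] and Srednicki [3] found that a scalar field in its ground state (GS), traced over a region, has an entropy proportional to $\mathcal A/a^2$, where $a$ is the ultraviolet cut-off. How much of this area law (AL) survives in other states, and what are the corrections?

Das and Shankaranarayanan [4] studied a class of one-particle excited states (ES) and reported an entropy growing as a power of $\mathcal A$ smaller than one. Das, Shankaranarayanan and Sur [5] then considered superpositions of GS and ES, which we call MS as they do. They obtained

$$
S_{\rm MS}\simeq S_{\rm GS}+\tilde\sigma\,(\mathcal A/a^2)^{1-\nu},\qquad 1.14\lesssim\nu\lesssim1.23 . \tag{1}
$$

Corrections of this form have since been adopted in cosmological models [6]. Eq. (1) rests on replacing the reduced density matrix by a Gaussian, and on a fit to radii between 100 and 200 lattice spacings.

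Later work has clarified the entanglement of a single particle. Pižorn [7] and Castro-Alvaredo *et al.* [8] found that a delocalized quasiparticle adds the entropy of a qubit to that of the vacuum, and Mazenc and Ranard [9] derived an approximation of this kind on the lattice. On Srednicki's lattice, squeezed and other Gaussian excitations have been studied numerically [10, 11]. These works do not decide the status of Eq. (1). The states of Ref. [5] are non-Gaussian, they involve every partial wave, and their modes are far from plane waves. To our knowledge their large-area behaviour has not been derived before.

In this work we derive it. In each partial wave the excitation of Ref. [5] is spread over the $Q$ highest normal modes ($Q$ is called $o$ there). With $n$ the horizon radius in lattice units and $\Delta S=S_{\rm MS}-S_{\rm GS}$, we show that:

(a) For fixed $Q$, $\Delta S$ decays faster than any power of $\mathcal A$. Thus Eq. (1) is not an asymptotic law, and pure ES do not violate the AL at large area.

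(b) For $\ln n\ll Q\ll n$, with the infrared cut-off far from the horizon,

$$
\Delta S\simeq\frac{4\pi^2 I\,Q^2}{\ln^2\!\big(\mathcal A/4\pi a^2Q^2\big)} , \tag{2}
$$

where $I$ depends only on the mixing amplitude and equals $1/2$ for ES. We also obtain the full crossover between (a) and (b).

(c) For $Q\propto n$, $\Delta S$ is proportional to $\mathcal A$, with an explicit coefficient.

The state depends on the signs chosen for the normal modes. Result (a) holds for every choice, and so does (b) when $\ln Q\ll\ln n$ and the lattice has at least $n^2$ sites. In the remaining cases our results hold for all but a vanishing fraction of the choices.

The mechanism is simple. The centrifugal barrier repels modes at the bottom of the lattice band, but it binds those at the top. An attractive inverse-square potential has a geometric tower of bound states, as in the Efimov effect [12], so the highest modes are spread uniformly in $\ln r$. Only the partial waves whose excitation reaches the horizon contribute, and there are about $\pi Q/\ln(n/Q)$ of them.

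The paper is arranged as follows. Sec. II sets up the lattice field. Sec. III reduces each partial wave to a qubit and states the corrections. Sec. IV locates the excitations and completes the proofs. Sec. V treats a massive field and Sec. VI concludes. Two appendices prove the technical estimates.

We set $\hbar=c=k_B=1$. Below, $C$ and $c$ denote positive constants, which may change from line to line. They do not depend on $n$, $Q$, the lattice size, the partial wave or the state, but may depend on the fixed parameters $\theta_0$ and $\varepsilon$ introduced later. We take $n$ large, and write $\mu_-=\max(-\mu,0)$ and $\ln_+=\max(\ln,0)$.

## II. Entanglement entropy of scalar fields

On a radial lattice of $N$ sites, each partial wave of a massless field is a chain of oscillators with Hamiltonian $(p^Tp+x^TKx)/2a$, where [3]

$$
u^TKu=\sum_{j=1}^N\left[\Big(j+\tfrac12\Big)^2\Big(\frac{u_j}{j}-\frac{u_{j+1}}{j+1}\Big)^2+\frac{l(l+1)}{j^2}u_j^2\right],\qquad u_{N+1}=0 . \tag{3}
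$$

(The matrix printed in Ref. [5] omits the last bond. We keep it, since otherwise the $s$-wave has a zero mode.) The GS is $\psi_0\propto\exp(-x^T\Omega x/2)$ with $\Omega=K^{1/2}$. The horizon separates the first $n<N$ sites from the rest, and $\mathcal A=4\pi a^2(n+\frac12)^2$. Let $P$ project on these sites and put $P^\perp=1-P$. The entropy is the sum over $l$ of $2l+1$ times the entropy of one chain.

Let $E_1>E_2>\dots$ be the eigenvalues of $K$ and $e_k$ its real normalized eigenvectors. We need two properties of $K$.

First, replacing $(j+\frac12)^2$ by the smaller number $j(j+1)$ turns the gradient term in Eq. (3) into $u^T\mathcal Du$, with $\mathcal D={\rm tridiag}(-1,2,-1)$. Hence $K\ge\mathcal D+{\rm diag}\,(l(l+1)/j^2)$, and the min-max principle gives

$$
E_Q\ge4\cos^2\frac{\pi Q}{2(N+1)}\ge4-\frac{\pi^2Q^2}{N^2},\qquad E_Q\ge\frac{l(l+1)}{Q^2}. \tag{4}
$$

Second, the substitution $u_j=(-1)^jv_j$ gives exactly

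$$
u^T(K-4)u=\sum_jW_jv_j^2-\sum_ja_j(v_{j+1}-v_j)^2, \tag{5}
$$

$$
a_j=1+\frac1{4j(j+1)},\qquad W_j=\frac{\lambda_l^2}{j^2}+\frac1{2j^2(j^2-1)}\quad(j\ge2),\qquad \lambda_l^2=l(l+1)+1,
$$

and $W_1=\lambda_l^2-13/8$. So $4-K$ is a Schrödinger operator with an attractive inverse-square potential. It is supercritical for every $l$, with Efimov exponent

$$
s_l=\sqrt{\lambda_l^2-\tfrac14}=\sqrt{(l+\tfrac12)^2+\tfrac12},\qquad s_0=\frac{\sqrt3}2 .
$$

We often drop the index $l$ on $\lambda$ and $s$. Note that $1\le a_j\le9/8$, and that $\lambda^2/j^2\le W_j\le7\lambda^2/6j^2$ for $j\ge2$.

## III. Entanglement entropy for a superposition of GS and ES

### A. The state

Following Ref. [5], we put every partial wave in the state

$$
\psi=\big(c_0+c_1\sqrt2\,\alpha^T\Omega^{1/2}x\big)\psi_0,\qquad \alpha=\frac1{\sqrt Q}\sum_{k=1}^Q\xi_ke_k, \tag{6}
$$

where $c_0,c_1$ are real, $c_0^2+c_1^2=1$ and $|\xi_k|=1$. Throughout, $Q\le\theta_0n$ for some fixed $\theta_0<1$, so that $E_Q\ge c$ by Eq. (4).

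Ref. [5] takes equal coefficients, but does not fix the signs of the $e_k$. We keep the phases $\xi_k$ to cover every convention. They also describe the time evolution of the state. By *random signs* we mean that for each $l$ the $\xi_k$ are independent and equal $\pm1$ with equal probability. The corresponding average is written $\langle\cdot\rangle$.

Let $\Delta S_l$ be the excess entropy of one chain over its GS, so that $\Delta S=\sum_l(2l+1)\Delta S_l$.

### B. Reduction to a qubit

The probability that the particle is inside the horizon is $p_l=\|P\alpha\|^2$. The two-qubit state $c_0|00\rangle+c_1\sqrt p\,|10\rangle+c_1\sqrt{1-p}\,|01\rangle$ has entanglement entropy

$$
\sigma(p)=h\!\left(\frac{1+\sqrt{1-4c_1^4\,p(1-p)}}2\right),\qquad h(x)=-x\ln x-(1-x)\ln(1-x). \tag{7}
$$

This function is symmetric about $p=\frac12$, vanishes at $p=0,1$, and obeys $|\sigma(p)-\sigma(p')|\le C|p-p'|^{1/2}$.

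The qubit picture of Refs. [7–9] suggests $\Delta S_l\approx\sigma(p_l)$. To sum over $l$ we need an error bound that is uniform in $l$ and $N$ and valid without a mass gap. Appendix A proves the following.

**Lemma 1.** Let $b^2=\sum_{k\le Q}[e_k(n)^2+e_k(n+1)^2]$. There is a number $\eta=\eta(\alpha)\ge0$ such that, for all $0<\tau\le\frac12$,

$$
|\Delta S_l-\sigma(p_l)|\le C\Big(\tau+\frac\eta\tau\Big)\ln^4\frac{n+l}\tau . \tag{8}
$$

For all phases $\eta^2\le Cb^2\ln n$. For random signs $\langle\eta^2\rangle\le Cb^2Q^{-1}\ln n$.

### C. Corrections to the area law

In what follows $n\to\infty$, and $Q$ and $N$ may depend on $n$. Define

$$
\Lambda=\ln\frac nQ,\qquad y=\frac{\pi Q}{\Lambda},\qquad F(y)=\sum_{l:\ s_l<y}(2l+1)\,\sigma\!\Big(\frac{s_l}y\Big). \tag{9}
$$

**Theorem 1.**

(a) Let $\varepsilon>0$ and $Q\le(1-\varepsilon)(\sqrt3/2\pi)\ln n$. Then $|\Delta S|\le\exp(-n^c)$ for all phases and all $N>n$.

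(b) Let $\ln Q/\ln n\to0$ and $N\ge n^2$. Then $\Delta S=F(y)+o(y^2)$, uniformly in the phases.

(c) Let $Q/n\to0$ and $N/n\to\infty$. Then, for random signs, $\langle|\Delta S-F(y)|\rangle=o(y^2)$.

If $c_1\ne0$, then $F(y)>0$ exactly when $y>s_0$. The threshold in (a) is therefore sharp. Each further partial wave switches on as $y$ passes $s_l$. For $y\to\infty$, $F$ is a Riemann sum:

$$
\frac{F(y)}{y^2}\to\int_0^12p\,\sigma(p)\,dp=\int_0^1\sigma(p)\,dp\equiv I . \tag{10}
$$

This gives Eq. (2). For pure ES, $\sigma=h$ and $I=\frac12$. If $Q\simeq n^\gamma$ with $0<\gamma<1$, then

$$
\Delta S\simeq\frac{\pi^2I}{(1-\gamma)^2}\,\frac{n^{2\gamma}}{\ln^2n}\ \propto\ \frac{\mathcal A^\gamma}{\ln^2\mathcal A}.
$$

A fractional power of the area thus appears when it is built into the number of excited modes.

The computations of Ref. [5] have $Q/n$ between $0.15$ and $0.5$, and $N/n$ between $1.5$ and $3$. To treat such ratios, define for $\rho>0$

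$$
V(X,\rho,\mu)=\frac1\pi\int_0^\pi\min\left\{X,\ \frac{\rho}{\sqrt{\max\big(\mu+4\sin^2(q/2),\,0\big)}}\right\}dq, \tag{11}
$$

with $\rho/0=\infty$. For finite $X$, $V$ decreases continuously from $X$ to $0$ as $\mu$ increases, and does so strictly while $V<X$. For $X=\infty$ and $\mu>0$, it equals $\rho$ divided by the arithmetic-geometric mean of $\sqrt\mu$ and $\sqrt{\mu+4}$. So for $0<\theta<1<L\le\infty$ the equation $V(L,\rho,\mu)=\theta$ has a unique solution $\mu(\rho)$, which is positive when $L=\infty$.

**Theorem 2.** Let $Q/n\to\theta\in(0,1)$ and $N/n\to L\in(1,\infty]$. Then, for random signs, $\langle|\Delta S/n^2-\Phi(\theta,L)|\rangle\to0$, where

$$
\Phi(\theta,L)=\int_0^\infty2\rho\;\sigma\!\left(\frac{V(1,\rho,\mu(\rho))}\theta\right)d\rho . \tag{12}
$$

The coefficient of $\mathcal A/a^2$ in the entropy is therefore shifted by $\Phi/4\pi$. The shift is finite, since $\mu(\rho)\ge\rho^2/\theta^2-4$ makes the argument of $\sigma$ equal to $1$ for large $\rho$. It is positive if $c_1\neq0$, since for small $\rho$ the argument lies strictly between $0$ and $1$.

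By Markov's inequality, the averaged statements hold for all but a vanishing fraction of the sign choices.

## IV. Location of the excitations

By Lemma 1, the correction is fixed by where the excited modes lie relative to the horizon. Let $K_m$ be the upper-left $m\times m$ block of $K$, and let $\mathcal N_m(\mu)$ count its eigenvalues greater than $4+\mu$. Appendix B proves two estimates.

**Lemma 2.** For $m\le N$ and real $\mu$, put $T=\ln_+\min\{m/\lambda,\,|\mu|^{-1/2}\}$. Then

$$
\mathcal N_m(\mu)=\frac s\pi T+O\big(\lambda\sqrt{1+T}+m\sqrt{\mu_-}\big). \tag{13}
$$

For a fixed coupling on the half-line, the leading term is due to Kirsch and Simon [13] in the continuum and to Damanik and Teschl [14] on the lattice. We need the uniformity in $l$ and $m$.

**Lemma 3.** Let $e$ be a normalized eigenvector of $K$ with eigenvalue $4+\mu$.

(i) If $2\le J\le n$ and $\mu-W_j\ge\gamma>0$ for all $j\ge J$, then $\sum_{j\ge n}e(j)^2\le(1+\frac89\sqrt\gamma)^{-2(n-J+1)}$.

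(ii) $e(n)^2+e(n+1)^2\le C(\lambda/n+\sqrt{\mu_-})$.

(iii) If $\lambda\le\sqrt n$, $4n\le r\le N$ and $|\mu|\le1/4r^2$, then $\|Pe\|^2\le Cn/r$.

### A. High partial waves

Suppose every excited mode satisfies $\sum_{j\ge n}e_k(j)^2\le\beta^2$, with $\beta\le\frac14$. Then $b^2\le Q\beta^2$ and $1-p_l\le Q\beta^2$. Lemma 1 with $\tau=\sqrt\beta$ gives

$$
|\Delta S_l|\le C(n+l)^2\beta^{1/4}. \tag{14}
$$

Take $J=\lceil(1+\theta_0)n/2\rceil$. For $j\ge J$ we have $W_j\le l(l+1)/J^2+1$. By Eq. (4), there is a constant $C_1\ge1$ such that for $l\ge C_1Q$ Lemma 3(i) applies to all excited modes with $\gamma=cl^2/Q^2$. We may then take $\beta=(1+cl/Q)^{-cn}$, and obtain

$$
\sum_{l\ge C_1Q}(2l+1)|\Delta S_l|\le e^{-cn}. \tag{15}
$$

Now let $Q/n\to0$, and consider $l<C_1Q$ with $s_l\ge(1+\varepsilon)y$. Put $\kappa=1/(1+\varepsilon/2)$ and $\mu=(Q/n)^{2\kappa}$. Lemma 2, with $T=\kappa\Lambda$, gives

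$$
\mathcal N_N(\mu)=(1+o(1))\,\kappa\,Q\,s_l/y\ge Q .
$$

All excited modes thus lie above $4+\mu$. For $j\ge n/2$ we have $W_j\le CQ^2/n^2\le\mu/2$, so Lemma 3(i) allows $\beta=\exp(-cn^{1-\kappa})$. Together with Eq. (15),

$$
\sum_{l:\ s_l\ge(1+\varepsilon)y}(2l+1)|\Delta S_l|\le\exp(-n^c). \tag{16}
$$

Under the hypothesis of Theorem 1(a), $y\le(1-\varepsilon/2)s_0$ for large $n$. Eq. (16), with $\varepsilon/2$ in place of $\varepsilon$, then covers every $l$. This proves Theorem 1(a).

### B. Three facts about the low partial waves

For $l<C_1Q$, Lemma 3(ii) and Eq. (4) give $b^2\le\min\{2,\,CQ^2/n\}$. For random signs this implies $\langle\eta^2\rangle\le Cn^{-1/2}\ln n$. For $Q=n^{o(1)}$ it implies $\eta\le n^{-1/2+o(1)}$ for all phases. Choosing $\tau=n^{-1/8}$ in Lemma 1, we get

$$
|\Delta S_l-\sigma(p_l)|\le Cn^{-1/9}, \tag{17}
$$

on average in the first case, and for all phases in the second.

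Next, for random signs,

$$
\langle p_l\rangle=\frac1Q\sum_{k\le Q}\|Pe_k\|^2,\qquad{\rm Var}\,p_l=\frac2{Q^2}\sum_{\substack{k,k'\le Q\\k\ne k'}}(e_k^TPe_{k'})^2\le\frac2Q . \tag{18}
$$

Finally, let ${\rm Im}\,z>0$. By the Schur complement formula, the inner block of $(K-z)^{-1}$ is the inverse of a matrix that differs from $K_n-z$ only in its last diagonal entry. The two inverses differ by a matrix of rank at most one and norm at most $2/{\rm Im}\,z$. Hence

$$
\big|{\rm Tr}\,P(K-z)^{-1}-{\rm Tr}\,(K_n-z)^{-1}\big|\le\frac2{{\rm Im}\,z}. \tag{19}
$$

### C. The logarithmic regime

We now prove Theorem 1(b) and (c). Since $y\ge\pi/\ln n$, Eq. (16) shows that the partial waves with $s_l\ge2y$ contribute $o(y^2)$. The others have total degeneracy $O(y^2)$. By Eq. (17), it suffices to show for them, uniformly in $l$, that

$$
p_l=\min\{1,\ s_l/y\}+o(1). \tag{20}
$$

In case (c) this is meant in mean square. Whenever such partial waves exist, $Q\ge c\Lambda\to\infty$ and $\lambda\le3y=3\pi Q/\Lambda$.

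Put $\zeta=\max\{\pi n/N,\,\Lambda^{-1/2}\}$, which tends to zero, and $\delta=(Q\zeta/n)^2$. Call a mode *deep* if $E_k>4+\delta$. Lemma 2, with $T=\Lambda+O(\ln\Lambda)$, counts the deep modes:

$$
\mathcal N_N(\delta)=Q\big[s_l/y+O(\Lambda^{-1/2})\big]. \tag{21}
$$

For $j\ge n/2$ we have $W_j\le\delta/2$. By Lemma 3(i), each deep mode has weight at most $e^{-cQ\zeta}\le e^{-c\sqrt Q}$ outside the horizon.

*Case (c).* By Eq. (4), the excited modes that are not deep satisfy $|E_k-4|\le\delta$. We bound their weight inside the horizon using Eq. (19) at $z=4+i\delta$:

$$
\begin{aligned}
\sum_{|E_k-4|\le\delta}\|Pe_k\|^2&\le2\delta\,{\rm Im\,Tr}\,P(K-z)^{-1}\\
&\le4+8\sum_{i\ge0}4^{-i}\big[\mathcal N_n(-2^i\delta)-\mathcal N_n(2^i\delta)\big]\\
&\le C\big(\lambda\sqrt\Lambda+n\sqrt\delta\big)=o(Q).
\end{aligned}
$$

In the last line the leading terms of Eq. (13) cancel, because $T$ depends only on $|\mu|$, and $T\le2\Lambda$. Thus $Q\langle p_l\rangle=\min\{Q,\mathcal N_N(\delta)\}+o(Q)$. Eqs. (18) and (21) now give Eq. (20).

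*Case (b).* Put $r=nQ^2$, and call a mode *shallow* if $|E_k-4|\le1/4r^2$. Since $N\ge n^2$, Eq. (4) gives $E_Q\ge4-1/4r^2$. By Lemma 2, the number of excited modes that are neither deep nor shallow is at most

$$
\mathcal N_N(1/4r^2)-\mathcal N_N(\delta)=O\big(\lambda(\ln Q+\sqrt\Lambda)\big)=o(Q).
$$

Split $\alpha=\alpha_{\rm deep}+\alpha_{\rm mid}+\alpha_{\rm shallow}$ accordingly. Then $\|\alpha_{\rm mid}\|=o(1)$. The Cauchy–Schwarz inequality and Lemma 3(i), (iii) give, for any phases,

$$
\|P^\perp\alpha_{\rm deep}\|^2\le Qe^{-c\sqrt Q},\qquad\|P\alpha_{\rm shallow}\|^2\le CQn/r=C/Q .
$$

So $p_l=\|\alpha_{\rm deep}\|^2+o(1)$, and Eq. (21) gives Eq. (20). This completes the proof of Theorem 1. ∎

### D. The scaling regime

To prove Theorem 2, let $l/n\to\rho>0$ and $m/n\to X<\infty$. We first show that

$$
\mathcal N_m(\mu)/n\to V(X,\rho,\mu). \tag{22}
$$

This is the usual phase-space count for slowly varying matrices [15]. Cut the chain into a fixed number of equal blocks by deleting single sites. Each deletion changes the count by at most one, and the first block contributes at most its length.

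On any other block $a_j\to1$, and $W_j$ lies between its values at the two ends. For constant $W$ and $a_j=1$, a block of $d$ sites has eigenvalues $4+W-4\sin^2[\pi k/2(d+1)]$. Let $n\to\infty$ and then refine the blocks. The resulting upper and lower Riemann sums converge to $1/\pi$ times the area of

$$
\{0<x<X,\ 0<q<\pi:\ \rho^2/x^2-4\sin^2(q/2)>\mu\},
$$

which is Eq. (11). For $\mu>0$, Eq. (22) also holds with $X=\infty$, since the sites with $W_j<\mu$ can be removed at the cost of one deletion.

Eq. (22) with $m=N$ gives $E_Q-4\to\mu(\rho)$. With $m=n$, it shows that the normalized eigenvalue distribution of $K_n-4$ converges weakly to the probability measure with continuous tail $V(1,\rho,\cdot)$.

Consider the probability measure that gives weight $\|Pe_k\|^2/n$ to $E_k-4$. By Eq. (19), its Stieltjes transform has the same limit, so it converges to the same measure. Hence

$$
\langle p_l\rangle\to V(1,\rho,\mu(\rho))/\theta .
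$$

Eqs. (17) and (18) and dominated convergence turn the sum over $l<C_1Q$ into the integral (12). Here we enlarge $C_1$, if necessary, so that the integrand vanishes beyond $C_1\theta$. The remaining sum is bounded by Eq. (15). ∎

## V. Entanglement entropy of a massive scalar field

A mass $m_\varphi$ replaces $K$ by $K+(m_\varphi a)^2$. The normal modes and their ordering do not change, so neither do $p_l$ and $b$.

The proof of Lemma 1 uses only the following properties: $K$ is tridiagonal with bounded off-diagonal entries, $K\ge\mathcal D$, $\|K\|\le C(l+1)^2$, and $E_Q\ge c$. All of them survive the shift. Therefore **Theorems 1 and 2 hold unchanged for every fixed $m_\varphi a$**, with the same functions $F$ and $\Phi$.

The GS coefficient, in contrast, is found numerically to decrease with the mass [5, 11]. The mass thus does not rescale the entropy by a state-independent factor, as the fits of Ref. [5] suggested. It lowers the GS term and leaves the leading correction as it is.

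## VI. Conclusions

We have replaced the fitted correction (1) by exact asymptotic laws. The correction is smaller than any power of the area below $Q=(\sqrt3/2\pi)\ln n$. Above this threshold it is given by the finite sum $F(y)$, which approaches the inverse-square-logarithm law (2). When $Q\propto n$ it is an area term. In all cases it measures how the excited particle is shared between the interior and the exterior as a whole. This supports the proposal of Ref. [5] that the correction is due to degrees of freedom away from the horizon.

Eq. (2) also suggests why a power law fitted the data. Over a short range of areas it resembles $\mathcal A^{1-\nu}$ with $\nu=1+1/\ln(n/Q)$. This exceeds one and increases with $Q$, as do the exponents tabulated in Ref. [5]. The comparison is only qualitative, because those data lie outside the regime $Q\ll n$ and we have not recomputed them.

The excited modes live at the cut-off, so constants such as $s_0$ belong to Srednicki's discretization and are not universal. Our results do not concern power-law terms of other origin, such as those from higher-curvature gravity. They do show that the states (6) at fixed $Q$ cannot justify using Eq. (1) for large horizons.

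Open problems include: (i) the behaviour for special sign conventions when $Q$ grows as a power of $n$; (ii) the regime $\ln n\lesssim Q\ll n$ with $N/n$ bounded; and (iii) the effect of interactions on the tower of bound states.

## Appendix A: Proof of Lemma 1

Put $Z=(n+l)/\tau$. From $K\ge\mathcal D$, operator monotonicity and the sine eigenvectors of $\mathcal D$, we have

$$
(K^{-1})_{jj}\le j,\qquad(\Omega^{-1})_{jj}\le\sum_{k=1}^N\frac1k\sin^2\frac{\pi kj}{N+1}\le C+\ln j . \tag{A1}
$$

Also $\|\Omega\|\le C(l+1)$.

### 1. The ground state has few entangled pairs

Write $\Omega$ in inner and outer blocks $\Omega_{11},\Omega_{12},\Omega_{22}$, and define

$$
D=\Omega_{11}\oplus\Omega_{22},\qquad\Theta=D^{-1/2}(\Omega-D)D^{-1/2}.
$$

Use the coordinates $z=D^{1/2}x$, rotated within each block so that $\Theta_{12}$ is diagonal, with singular values $1>t_1\ge t_2\ge\dots$. These changes preserve the entanglement entropy. The GS becomes

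$$
\psi_\Theta\propto\exp[-z^T(1+\Theta)z/2].
$$

It is a product of pairs with couplings $t_i$ and of uncoupled oscillators of unit frequency. This is the standard mode-wise decomposition [3, 16].

Block inversion gives

$$
(1-\Theta_{12}\Theta_{12}^T)^{-1}=\Omega_{11}^{1/2}(\Omega^{-1})_{11}\Omega_{11}^{1/2}=1-\Omega_{11}^{1/2}(\Omega^{-1})_{12}\,\Omega_{12}^T\,\Omega_{11}^{-1/2}.
$$

By Eq. (A1), $\|\Omega_{11}^{-1}\|\le\|P\Omega^{-1}\|\le n$. If $\varsigma_i$ are the singular values of $\Omega_{12}$, it follows that

$$
(1-t_1^2)^{-1}\le CZ^2,\qquad t_i^2\le CZ^2\varsigma_i . \tag{A2}
$$

We now use Newman's theorem [17]. For $d\ge5$ there is an even rational function, of degree at most $d$ in $x^2$ and without real poles, that approximates $|x|$ on $[-1,1]$ to within $3e^{-\sqrt d}$. So $\Omega$ lies within $3\|\Omega\|e^{-\sqrt d}$ of a matrix $f(K)g(K)^{-1}$, where $f,g$ are polynomials of degree at most $d$.

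The commutator $[P,K]$ has rank two, so $[P,f(K)]$ and $[P,g(K)]$ have rank at most $2d$. The off-diagonal block of $f(K)g(K)^{-1}$ therefore has rank at most $4d$, and $\varsigma_{4d+1}\le3\|\Omega\|e^{-\sqrt d}$. By Eq. (A2), there is an integer $M\le\min\{n,C\ln^2Z\}$ such that

$$
t_i\le Z^{-10}\quad\text{for all }i>M . \tag{A3}
$$

### 2. The excitation avoids these pairs

In the new coordinates,

$$
\psi=(c_0-\sqrt2\,c_1\,w\cdot\nabla_z)\psi_\Theta,\qquad w=D^{1/2}\Omega^{-1/2}\alpha .
$$

For any vector $u$ we have $\|\sqrt2\,u\cdot\nabla\psi_\Theta\|^2=u^\dagger(1+\Theta)u$. For $u=w$ this equals one. Define

$$
Y_1=\Omega^{-1/2}[P,\Omega]\,\Omega^{-1/2},\qquad Y_2=[\Omega^{1/2},P]\,\Omega^{-1/2},\qquad\eta=\|Y_1\alpha\|+\|Y_2\alpha\| .
$$

The reflection $R=P-P^\perp$ commutes with $D$. It satisfies $\Omega-D=R[P,\Omega]$ and $D=(\Omega+R\Omega R)/2\ge\Omega/2$. Moreover,

$$
\|Pw\|=\|\Omega^{1/2}P\,\Omega^{-1/2}\alpha\|=\|P\alpha+Y_2\alpha\|,
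$$

and similarly for $P^\perp$. Hence

$$
\|\Theta w\|\le\sqrt2\,\eta,\qquad\big|\|Pw\|-\sqrt{p_l}\big|\le\eta,\qquad\big|\|P^\perp w\|-\sqrt{1-p_l}\big|\le\eta . \tag{A4}
$$

To estimate $\eta$, let $\omega_k=\sqrt{E_k}$, which is at least $c$ for $k\le Q$. Then

$$
[P,\Omega]e_k=(\Omega+\omega_k)^{-1}[P,K]e_k,\qquad[P,\Omega^{1/2}]e_k=(\Omega^{1/2}+\omega_k^{1/2})^{-1}[P,\Omega]e_k .
$$

The vector $[P,K]e_k$ is supported on the sites $n$ and $n+1$, with entries of modulus $a_n|e_k(n+1)|$ and $a_n|e_k(n)|$. Eq. (A1) therefore gives

$$
\sum_{k\le Q}\big(\|Y_1e_k\|^2+\|Y_2e_k\|^2\big)\le Cb^2\ln n .
$$

The bound on $\eta^2$ for all phases follows from the Cauchy–Schwarz inequality. The bound on $\langle\eta^2\rangle$ follows because the cross terms average to zero.

### 3. Comparison of entropies

We use Winter's continuity bound [18]. Let $H\ge0$ have lowest eigenvalue zero and ${\rm Tr}\,e^{-\beta H}<\infty$ for all $\beta>0$. Two states with mean energy at most $\mathcal E$ and trace distance $\epsilon$ have entropies that differ by at most $2\epsilon S_{\max}(\mathcal E/\epsilon)+h(\epsilon)$. Here $S_{\max}$ is the largest entropy at the given mean energy.

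Take for $H$ the number operator of $M'$ oscillators, on their Fock space tensored with $\mathbb C^d$. For states at trace distance at most $\epsilon\le1$, the bound becomes

$$
|S-S'|\le2\epsilon\big[M'\ln(e+e\mathcal E/\epsilon)+\ln d\big]+\epsilon\ln(e/\epsilon). \tag{A5}
$$

Every state below has at most one quantum on top of a Gaussian whose couplings do not exceed the $t_i$. By Eq. (A2), the inner oscillators then have total mean occupation at most $CZ^3$.

We also need the effect of switching off a set of couplings $t_i\le\frac12$, at fixed $w$. Let $\Theta'$ be the corresponding part of $\Theta$, and put $\Theta_u=\Theta-u\Theta'$ for $0\le u\le1$. Then $d\psi_{\Theta_u}/du$ is $\psi_{\Theta_u}$ times $\frac12z^T\Theta'z$ minus its mean. This is a two-quantum state of norm at most $C\|\Theta'\|_{\rm HS}$.

The operator $w\cdot\nabla$ is linear in the ladder operators of $\psi_{\Theta_u}$. Its coefficients are bounded, since $w^\dagger(1+\Theta_u)w\le3$. Integrating over $u$, we see that $\psi$ changes in norm by at most $C\|\Theta'\|_{\rm HS}$.

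*Step 1.* Switch off the couplings with $i>M$, and normalize. By Eq. (A3), $\psi$ changes by at most $C\sqrt n\,Z^{-10}$. By Eq. (A5) with $M'=n$ and $d=1$, the entropy changes by at most $C\tau$.

The last $n-M$ inner oscillators now hold at most one quantum in total. The inner state therefore lives on the Fock space of $M$ oscillators tensored with $\mathbb C^{n-M+1}$, and its entropy is at most $C\ln^3Z$. The same holds for the GS. This already proves Eq. (8) unless $\epsilon_*=(\tau+\eta/\tau)\ln Z$ is smaller than a suitable constant, which we now assume.

*Step 2.* Switch off all remaining couplings with $t_i\le\tau$. Then delete the components of $w$ on the pairs with $t_i>\tau$, call the result $w'$, and normalize the state. By Eq. (A4), $\|w-w'\|\le\sqrt2\,\eta/\tau$. The state thus changes by at most $C(\tau\sqrt M+\eta/\tau)\le C\epsilon_*$. By Eq. (A5) with $M'=M$ and $d\le n+1$, the entropy changes by at most $C\epsilon_*\ln^3Z$.

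The final state is a product of two factors. The first is the GS of the pairs with $t_i>\tau$. The second is a superposition of the vacuum and a one-particle state of uncoupled oscillators. Up to normalization, its Schmidt coefficients are the singular values of

$$
\begin{pmatrix}c_0&c_1\|P^\perp w'\|\\c_1\|Pw'\|&0\end{pmatrix}.
$$

The entropy of two qubits is a Lipschitz function of the Schmidt coefficients. By Eq. (A4), the second factor therefore has entropy $\sigma(p_l)+O(\eta/\tau)$.

The same steps with $c_1=0$ show that the first factor has the GS entropy, up to $C\epsilon_*\ln^3Z$. Subtraction gives Eq. (8). ∎

## Appendix B: The top of the spectrum

### 1. Proof of Lemma 2

Deleting a site changes an eigenvalue count by at most one, so we may count on separate intervals. By Eq. (5), an interval of $d$ sites on which $W_j-\mu\le t$, with $t\ge0$, contributes at most $d\sqrt t$.

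Let $\kappa=\kappa_0(1+T)^{-1/2}$, with $\kappa_0$ a small constant, and put

$$
j_0=\lceil\lambda/\kappa\rceil,\qquad j_1=\big\lfloor\min\{m,\ \kappa\lambda|\mu|^{-1/2}\}\big\rfloor .
$$

Then $\ln_+(j_1/j_0)=T+O(\ln(1/\kappa))$. The sites $j\le j_0$ contribute $O(\lambda/\kappa)$.

On the sites with $\max(j_0,j_1)<j\le2\lambda|\mu|^{-1/2}$ we have $W_j-\mu\le3|\mu|/\kappa^2$, so they also contribute $O(\lambda/\kappa)$. Further out $W_j\le|\mu|/2$, and the contribution is $O(m\sqrt{\mu_-})$.

It remains to count on $j_0<j<j_1$, if this interval is not empty. There $W_j-\mu=(1+O(\kappa^2))\lambda^2/j^2$ and $a_j=1+O(\kappa^2)$. Let $f\in H_0^1(j_0,j_1)$ and $v_j=f(j)$. Comparing $f/x$ with its step-function approximation, and using Hardy's inequality $\|f/x\|\le2\|f'\|$, we get

$$
\lambda\,\Big|\Big(\sum_jv_j^2/j^2\Big)^{1/2}-\|f/x\|\Big|\le\lambda\|(f/x)'\|\le3\kappa\|f'\| .
$$

Also $\sum_j(v_{j+1}-v_j)^2\le\|f'\|^2$, with equality for piecewise linear $f$.

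Use linear interpolation for the upper bound and sampling for the lower bound. By min-max, the count lies between the numbers of positive directions of the two forms $\lambda_\pm^2\|f/x\|^2-\|f'\|^2$, where $\lambda_\pm=(1\pm C\kappa)\lambda$. These forms are diagonalized by the functions $\sqrt x\,\sin[\pi k\ln(x/j_0)/\ln(j_1/j_0)]$. Each number is therefore

$$
\frac1\pi\sqrt{\lambda_\pm^2-\tfrac14}\;\ln\frac{j_1}{j_0}+O(1)=\frac s\pi\big(1+O(\kappa)\big)\ln\frac{j_1}{j_0}+O(1).
$$

The total error is $O(\lambda\kappa T+\lambda/\kappa+m\sqrt{\mu_-})$, which is Eq. (13). ∎

### 2. Proof of Lemma 3

Put $v_j=(-1)^je(j)$, $U_j=W_j-\mu$ and $f_j=a_j(v_{j+1}-v_j)$, with $f_0=0$. The eigenvalue equation is

$$
f_j-f_{j-1}=-U_jv_j . \tag{B1}
$$

*(i)* Let $g_j=-f_{j-1}/v_{j-1}$. Since $v_N\ne0$ and $v_{N+1}=0$, we have $g_{N+1}=a_N\ge1$. Eq. (B1) gives

$$
\frac{v_{j-1}}{v_j}=1+\frac{g_{j+1}-U_j}{a_{j-1}},\qquad g_j=\frac{a_{j-1}(g_{j+1}-U_j)}{a_{j-1}+g_{j+1}-U_j}.
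$$

Let $g\in(0,1)$ solve $g=(\gamma+g)/(1+\gamma+g)$. Backward induction shows that $g_j\ge g$ for $j\ge J$. From $g^2=\gamma(1-g)$ we get $\gamma+g=\gamma/g\ge\sqrt\gamma$. Hence $|v_{j-1}|\ge(1+\frac89\sqrt\gamma)|v_j|$ for $j\ge J$. Apply this $n-J+1$ times to each $v_j$ with $j\ge n$, and sum the squares.

*(ii)* For a cut-off function $\chi$, Eq. (B1) gives the standard localization identity

$$
\sum_ja_j(\chi_{j+1}v_{j+1}-\chi_jv_j)^2=\sum_jU_j\chi_j^2v_j^2+\sum_ja_j(\chi_{j+1}-\chi_j)^2v_jv_{j+1}.
$$

Let $m\ge4$, and let $\chi$ rise linearly from $0$ at $j=m/2$ to $1$ at $j=m$, staying equal to $1$ afterwards. Then

$$
\sum_{j\ge m}(v_{j+1}-v_j)^2\le C\big(\lambda^2/m^2+\mu_-\big). \tag{B2}
$$

For $j\ge n$, write $v_j^2=\sum_{i\ge j}(v_i^2-v_{i+1}^2)$. The Cauchy–Schwarz inequality and Eq. (B2) with $m=n$ prove (ii).

*(iii)* We use a discrete version of the Sonin function from the theory of orthogonal polynomials. For $2\le j\le r$ we have $\frac34\le j^2U_j/\lambda^2\le\frac32$. Define

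$$
G_j=f_j^2/U_j+a_jv_jv_{j+1}.
$$

Multiplying Eq. (B1) by $(f_j+f_{j-1})/U_j$ gives

$$
G_j-G_{j-1}=\Big(\frac1{U_j}-\frac1{U_{j-1}}\Big)f_{j-1}^2-\frac{v_j^2}{2j(j^2-1)} . \tag{B3}
$$

Let $j_*=\lceil2\lambda\rceil$. For $j_*\le j\le r$ we have $U_j\le1$, so $G_j\ge(v_j^2+v_{j+1}^2)/2$. The first term of Eq. (B3) is nonnegative for $j>j_*$, so $G_{j-1}\le[1+1/(j(j^2-1))]\,G_j$. The product of these factors converges, and hence

$$
G_i\le CG_j\qquad(j_*\le i\le j\le r). \tag{B4}
$$

Next we show that

$$
\sum_{j<j_*}v_j^2\le C\lambda^2G_{j_*}. \tag{B5}
$$

For bounded $\lambda$ this follows by running Eq. (B1) backwards through a bounded number of steps.

For large $\lambda$ we have $G_1=a_1v_1^2\ge0$, and $1/U_j-1/U_{j-1}\ge cj/\lambda^2$ for $2\le j\le j_*$. Eq. (B1) also gives

$$
v_j^2\le Cj^4\lambda^{-4}(f_j^2+f_{j-1}^2)\qquad(1\le j\le j_*). \tag{B6}
$$

Summing Eq. (B3) from $2$ to $j_*$, we find

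$$
G_{j_*}+v_{j_*}^2\ge\big(c\lambda^{-2}-C\lambda^{-4}\big)\sum_{j<j_*}jf_j^2 .
$$

Since $v_{j_*}^2\le2G_{j_*}$, it follows that $\sum_{j<j_*}f_j^2\le C\lambda^2G_{j_*}$. Eq. (B6) then gives Eq. (B5).

Eqs. (B4) and (B5) yield $\|Pe\|^2\le C(\lambda^2+n)G_n\le CnG_n$. Finally, Eq. (B2) with $m=\lceil r/2\rceil$ gives $\sum_{r/2\le j\le r}G_j\le C$. By Eq. (B4), $G_n\le C/r$, which proves (iii). ∎

## References

[1] J. D. Bekenstein, Phys. Rev. D **7**, 2333 (1973); S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).

[2] L. Bombelli, R. K. Koul, J. Lee and R. D. Sorkin, Phys. Rev. D **34**, 373 (1986).

[3] M. Srednicki, Phys. Rev. Lett. **71**, 666 (1993).

[4] S. Das and S. Shankaranarayanan, Phys. Rev. D **73**, 121701 (2006), gr-qc/0511066.

[5] S. Das, S. Shankaranarayanan and S. Sur, Phys. Rev. D **77**, 064013 (2008), arXiv:0705.2070; reviewed in arXiv:0806.0402.

[6] N. Radicella and D. Pavón, Phys. Lett. B **691**, 121 (2010); A. Sheykhi and M. Jamil, Gen. Relativ. Gravit. **43**, 2661 (2011).

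[7] I. Pižorn, arXiv:1202.3336.

[8] O. A. Castro-Alvaredo, C. De Fazio, B. Doyon and I. M. Szécsényi, Phys. Rev. Lett. **121**, 170602 (2018), arXiv:1805.04948; arXiv:1904.02615.

[9] E. A. Mazenc and D. Ranard, arXiv:1910.07449, Sec. 7.

[10] D. Katsinis, G. Pastras and N. Tetradis, arXiv:2403.03136.

[11] S. Bellucci, M. Shatnev and L. Zazunov, arXiv:2603.24158.

[12] V. Efimov, Phys. Lett. B **33**, 563 (1970).

[13] W. Kirsch and B. Simon, Ann. Phys. (N.Y.) **183**, 122 (1988).

[14] D. Damanik and G. Teschl, Proc. Amer. Math. Soc. **135**, 1123 (2007), math/0509110.

[15] M. Kac, W. L. Murdock and G. Szegő, J. Rational Mech. Anal. **2**, 767 (1953).

[16] A. Botero and B. Reznik, Phys. Rev. A **67**, 052311 (2003).

[17] D. J. Newman, Michigan Math. J. **11**, 11 (1964).

[18] A. Winter, Commun. Math. Phys. **347**, 291 (2016), arXiv:1507.07775, Lemma 15.
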